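\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\overline{\partial}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Imag}{Im}

\title[Ampleness from the nearest cusp]{Ample divisors on compactified ball quotients from the nearest cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

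\begin{abstract}
We give a short proof of the theorem of Bakker and Tsimerman that $K_{\Xb}+(1-\lambda)D$ is ample for $0<\lambda<\frac{n+1}{2\pi}$, where $(\Xb,D)$ is a toroidal compactification, without orbifold points, of a complex hyperbolic $n$-manifold. A positively curved metric on this divisor is given by a closed formula in the height of a point with respect to its nearest cusp. No volume estimates or intersection numbers are needed, and the projectivity of $\Xb$ is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

A complex hyperbolic manifold $X$ of finite volume has finitely many ends, and closing each of them with a divisor produces the toroidal compactification $\Xb$ of \cite{amrt,mok}. Let $D$ be the boundary. The curvature of the ball makes $K_{\Xb}+D$ positive on $X$, but this divisor is numerically trivial along $D$, so some multiple of $D$ must be subtracted to make it ample. Bakker--Tsimerman \cite[Theorem A]{bt} discovered that the admissible range of multiples grows linearly with the dimension. The purpose of this note is to give a simpler proof of their result:

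\begin{introthm}\label{main}
Let $X$ be an $n$-dimensional complex hyperbolic manifold of finite volume, and assume that its toroidal compactification $\Xb$ is free of orbifold points. For every real $\lambda$ with $0<\lambda<\frac{n+1}{2\pi}$, the divisor $K_{\Xb}+(1-\lambda)D$ is ample.
\end{introthm}

\begin{introcor}\label{canonical}
If $n\geq 6$, then $K_{\Xb}$ is ample, and so $X$ is of general type.
\end{introcor}

The proof consists of checking one formula. Each parabolic fixed point $p$ of the uniformizing group has a normalized height function $u_p$ on the ball, and $U=\max_p u_p$ is the height with respect to the nearest cusp. If $h$ is the invariant metric on $K_X$ and $\eps=\frac{n+1}{2\pi}-\lambda$, we show that
\begin{equation}\label{formula}
g=e^{-F(U)}h,\qquad F(t)=(n+1)\log t-\lambda t+\eps e^{-t},
\end{equation}
is a continuous metric of positive curvature on $K_{\Xb}+(1-\lambda)D$. Where a single cusp is nearest, and along $D$, this is one Levi form computation. Two cusps can tie only at height at most $2\pi$. In that range $F$ is increasing, so the weight of $g$ is a maximum of strictly plurisubharmonic functions. Kodaira's embedding theorem then gives Theorem \ref{main}.

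The argument of \cite{bt} proceeds through curves. It bounds the volume of a curve in a horoball from below using Demailly's theory of Lelong numbers, converts volume to degree by Mumford's theorem on good metrics \cite{mumford}, and uses Parker's disjoint horoballs \cite{parker} to obtain a nef divisor. Ampleness follows by interpolating with the previously known case of small $\lambda$ \cite{dicerbo}, on a variety known to be projective. Of these ingredients we keep only Parker's, and we include its short proof (Lemma \ref{two}). Beyond the construction of $\Xb$ as a compact complex manifold, we quote Kodaira's theorem and Richberg's smoothing theorem. The latter can be avoided at the price of a less explicit formula (Remark \ref{smooth}).

The closest precedent for \eqref{formula} is a remark at the end of \cite[\S3]{bt}, which follows the methods of Hwang--To \cite{hwangto}. It suggests proving the volume bound by replacing the potential $-2\log u$ inside a horoball with an approximation to its tangent line, so as to get a singular metric with a prescribed Lelong number. Our term $-\lambda t$ plays the role of that line. Memariansorkhabi \cite{memarian} also uses weighted singular metrics, to study the logarithmic cotangent bundle. Potentials depending only on the height are instances of the Calabi ansatz, and rotationally symmetric K\"ahler metrics were used to close cusps by Hummel--Schroeder \cite{hs} and Biquard--Guenancia \cite{bg}. The function $e^{-u}$ appears in \cite{mok} as a squared norm on the normal bundle of $D$. Two points distinguish \eqref{formula} from the remark in \cite{bt}. Taking the maximum over all cusps removes the need to glue to the hyperbolic metric. Adding $\eps e^{-t}$ makes the metric smooth and strictly positive across $D$, which removes the whole passage through curves, nefness and small $\lambda$.

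Bakker--Tsimerman also treat the Kodaira dimension in lower dimensions ($n\geq4$ in the published version) by an independent algebraic argument, from which Memariansorkhabi--Yeung \cite{my} have recently deduced that $K_{\Xb}$ is ample for neat quotients with $n\geq4$. We do not revisit those results.

\subsection*{Outline}
Section \ref{background} fixes coordinates at the cusps and recalls the ampleness criterion. In Section \ref{heights} we compare the heights at different cusps, and in Section \ref{ampleness} we prove Theorem \ref{main} and Corollary \ref{canonical}.

\section{Background}\label{background}

Write $X=\B/\Gamma$, where $\B$ is the complex $n$-ball and $\Gamma\subset\PU(n,1)$ is a lattice acting freely. If $X$ is compact then $D=0$ and $K_X$ is ample by Kodaira's theorem, so we assume that the set $P\subset\partial\B$ of parabolic fixed points of $\Gamma$ is nonempty. We refer to \cite{parker,mok} for the following standard description of the cusps.

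\emph{Siegel coordinates} at $p\in\partial\B$ are given by a biholomorphism of $\B$ with
\[
\Sg=\{(\zeta,z)\in\C^{n-1}\times\C\mid u:=\Imag z-|\zeta|^2>0\}
\]
sending $p$ to $\infty$. The stabilizer of $\infty$ is generated by two kinds of maps. The Heisenberg isometries preserve $u$, commute with the \emph{vertical translations} $(\zeta,z)\mapsto(\zeta,z+t)$, $t\in\R$, and are transitive on the boundary points other than $\infty$. The dilations $(\zeta,z)\mapsto(a\zeta,a^2z)$, $a>0$, multiply both $u$ and the parameter $t$ by $a^2$.

In the hyperbolic metric the path $t\mapsto(\zeta,z+t)$ has speed $1/u$. The hyperbolic volume form is a constant multiple of $u^{-(n+1)}$ times the Euclidean one. Thus $K_\B$ has a $\PU(n,1)$-invariant hermitian metric $h$ given in any Siegel coordinates by
\begin{equation}\label{invariant}
|\sigma|_h^2=u^{n+1},\qquad \sigma=d\zeta_1\wedge\dots\wedge d\zeta_{n-1}\wedge dz.
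\end{equation}

For $p\in P$, the vertical translations at $p$ which lie in $\Gamma$ form an infinite cyclic group. We call Siegel coordinates at $p$ \emph{normalized} if this group is generated by
\[
T_p:(\zeta,z)\mapsto(\zeta,z+4\pi),
\]
which can be arranged by a dilation. Normalized coordinates are unique up to a Heisenberg isometry, so their function $u$ depends only on $p$. We call it the \emph{height} $u_p:\B\to\R_{>0}$. By uniqueness, $u_{\gamma p}\circ\gamma=u_p$ for $\gamma\in\Gamma$. Note also that $T_p$ determines $p$, which is its only fixed point on $\partial\B$.

The quotient by $T_p$ is the local biholomorphism $(\zeta,z)\mapsto(\zeta,q)$ with $q=e^{iz/2}$, and
\begin{equation}\label{q}
e^{-u_p}=|q|^2e^{|\zeta|^2},\qquad dz=-2i\,\frac{dq}{q}.
\end{equation}
The end of $X$ corresponding to $p$ is the quotient of $\{u_p>N\}$, for $N$ large, by the stabilizer $\Gamma_p$. It is compactified by adding the locus $q=0$ and dividing by $\Gamma_p/\langle T_p\rangle$. The hypothesis that $\Xb$ has no orbifold points means that this last action is free. Hence $\Xb$ is a compact complex manifold, and near any point of $D$ we may use $(\zeta,q)$, for a suitable $p$, as local coordinates in which $D=\{q=0\}$. We do not assume that $\Gamma_p$ is unipotent.

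Finally, let $g$ be a continuous hermitian metric on a holomorphic line bundle. Its \emph{weight} in a local holomorphic frame $s$ is $\varphi=-\log|s|_g^2$; a change of frame adds a pluriharmonic function. We say $g$ is \emph{positive} if its weights are strictly plurisubharmonic, meaning that in local coordinates $w$ near any point, $\varphi-c|w|^2$ is plurisubharmonic for some $c>0$. This property of functions is preserved by finite maxima, so the minimum of finitely many positive metrics is positive.

\begin{theorem}[Kodaira, Richberg]\label{criterion}
A holomorphic line bundle on a compact complex manifold is ample if it has a continuous positive metric.
\end{theorem}

For smooth metrics this is the embedding theorem \cite{kodaira}. Richberg's theorem \cite{richberg} says that a continuous positive metric is a uniform limit of smooth positive ones; see \cite[\S I.5]{demaillybook} and \cite{demailly}.

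\section{Height inequalities}\label{heights}

We first show that no point of the ball is high with respect to two cusps at once. The resulting disjointness of horoballs is due to Parker \cite[Proposition 2.4]{parker}. The proof below is the classical isometric circle argument for Fuchsian groups, carried out on the complex geodesic joining the two cusps.

\begin{lemma}\label{two}
If $p,p'\in P$ are distinct, then $u_pu_{p'}\leq(2\pi)^2$ on $\B$.
\end{lemma}

\begin{proof}
Take normalized coordinates $(\zeta,z)$ at $p$ in which $p'=(0,0)$. The map $(\zeta,z)\mapsto(\zeta/z,-1/z)$ is an automorphism of $\Sg$ taking $(0,0)$ to $\infty$, so for some $a>0$
\[
(\zeta',z')=(a\zeta/z,\,-a^2/z)
\]
are normalized coordinates at $p'$. Then $u_{p'}=a^2u_p/|z|^2$, and since $u_p\leq|z|$ we get $u_pu_{p'}\leq a^2$.

Suppose $a>2\pi$. Let $x_\pm\in\B$ be the points with $\zeta=0$ and
\[
z=z_\pm:=\pm2\pi+i\sqrt{a^2-4\pi^2}.
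\]
As $|z_\pm|=a$, these points have $\zeta'=0$ and $z'=-\overline{z_\pm}=z_\mp$. Therefore $T_px_-=x_+$ and $T_{p'}x_+=x_-$. Since $\Gamma$ acts freely, $T_{p'}=T_p^{-1}$, which contradicts $p\neq p'$.
\end{proof}

\begin{prop}\label{nearest}
Let $U=\sup_{p\in P}u_p$.
\begin{enumerate}
\item On each compact subset of $\B$, $U$ is the maximum of finitely many of the $u_p$. In particular, $U$ is a continuous $\Gamma$-invariant function.
\item On the horoball $\{u_p>2\pi\}$ we have $U=u_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\subset\B$ be compact, fix $p_0\in P$, and put $\delta=\min_Au_{p_0}>0$. Only those $p$ with $u_p(x)\geq\delta$ for some $x\in A$ contribute to the supremum on $A$. For such $p$ and $x$, the hyperbolic distance from $x$ to $T_px$ is at most $4\pi/\delta$. Since $\Gamma$ acts properly discontinuously, there are only finitely many such $T_p$, and hence finitely many such $p$. Invariance holds because $\Gamma$ permutes the $u_p$. This proves (1), and (2) is immediate from Lemma \ref{two}.
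\end{proof}

\begin{remark}
The regions $\{U=u_p\}$ are the familiar Ford cells of reduction theory. The constant in Lemma \ref{two} is attained for the level $2$ congruence group acting on the upper half-plane, where $u_0(i)=u_\infty(i)=2\pi$.
\end{remark}

\section{Ampleness}\label{ampleness}

Fix a rational number $\lambda$ with $0<\lambda<\frac{n+1}{2\pi}$ and an integer $m>0$ with $m\lambda\in\Z$. As in the introduction, put
\[
\eps=\frac{n+1}{2\pi}-\lambda>0,\qquad F(t)=(n+1)\log t-\lambda t+\eps e^{-t}.
\]
By Proposition \ref{nearest}(1), $g=e^{-F(U)}h$ descends to a continuous metric on $K_X$.

\begin{prop}\label{positive}
The metric $g^{\otimes m}$ extends to a continuous positive metric on the line bundle $M=\mathcal{O}_{\Xb}\big(m(K_{\Xb}+(1-\lambda)D)\big)$.
\end{prop}

\begin{proof}
\emph{One cusp.} For $p\in P$ let $g_p=e^{-F(u_p)}h$, a smooth metric on $K_\B$. By \eqref{invariant} and \eqref{q}, its weight in the frame $\sigma$ given by normalized coordinates at $p$ is
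\begin{equation}\label{weight}
-\lambda u_p+\eps e^{-u_p}=\lambda\log|q|^2+\psi,\qquad
\psi(\zeta,q):=\lambda|\zeta|^2+\eps|q|^2e^{|\zeta|^2}.
\end{equation}
The function $\psi$ is smooth on all of $\C^{n-1}\times\C$, and its Levi form on a tangent vector $(\xi,\eta)$ is
\[
\lambda|\xi|^2+\eps e^{|\zeta|^2}\Big(|q|^2|\xi|^2+\big|\eta+q\textstyle\sum_j\overline{\zeta_j}\,\xi_j\big|^2\Big).
\]
This is positive definite everywhere, including along $q=0$. Since $\log|q|^2=-\Imag z$ is pluriharmonic on $\B$, the metric $g_p$ is positive on all of $\B$.

\emph{The interior.} For $0<t\leq2\pi$ we have
\[
F'(t)=\frac{n+1}{t}-\lambda-\eps e^{-t}\geq\eps(1-e^{-t})>0,
\]
so $F'>0$ on $(0,b]$ for some $b>2\pi$. The ball is covered by the horoballs $\{u_p>2\pi\}$ together with the open set $\{U<b\}$. On $\{u_p>2\pi\}$ we have $g=g_p$ by Proposition \ref{nearest}(2). On $\{U<b\}$ we have $F(U)=\max_pF(u_p)$, so by Proposition \ref{nearest}(1), $g$ is locally the minimum of finitely many $g_p$. Hence $g$ is positive on $X$.

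\emph{The boundary.} Near a point of $D$ we use the coordinates $(\zeta,q)$ attached to some $p$. There $u_p>2\pi$, so $g=g_p$. By \eqref{q}, $\sigma$ is a local frame of $K_{\Xb}+D$, and thus $q^{m\lambda}\sigma^{\otimes m}$ is a local frame of $M$. By \eqref{weight}, the weight of $g^{\otimes m}$ in this frame is $m\psi$, which is smooth and strictly plurisubharmonic across $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{canonical}]
For rational $\lambda$, combine Proposition \ref{positive} with Theorem \ref{criterion}. For any other $\lambda$ in the interval, $K_{\Xb}+(1-\lambda)D$ is a convex combination of two of these ample divisors, hence is an ample $\R$-divisor. If $n\geq6$ then $n+1>2\pi$, and we may take $\lambda=1$.
\end{proof}

We end with two variations, neither of which is needed above.

\begin{remark}\label{depth}
The number $2\pi$ entered only through Proposition \ref{nearest}(2). If the horoballs $\{u_p>r\}$ are pairwise disjoint for some smaller $r>0$, the same proof with $\eps=\frac{n+1}{r}-\lambda$ gives ampleness for $0<\lambda<\frac{n+1}{r}$. Writing $r=4\pi/d$, this is the range $0<\lambda<\frac{(n+1)d}{4\pi}$ obtained in \cite{bt} for cusps of uniform depth $d$.
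\end{remark}

\begin{remark}\label{smooth}
To use Kodaira's theorem for smooth metrics only, flatten $F$ at low heights; this brings the construction closer to the tangent line suggestion of \cite{bt}. Since $\frac{n+1}{b}>\lambda$, there is a smooth function $\mu>0$ on $(0,\infty)$ with $\mu'<0$ which equals $\frac{n+1}{t}$ for $t\leq b$ and $\lambda+\eps e^{-t}$ for large $t$. Let $G$ be the primitive of $\frac{n+1}{t}-\mu(t)$ which agrees with $F$ for large $t$. For each $p$ the metric $e^{-G(u_p)}h$ has curvature
\[
\mu(u_p)\,\ddb|\zeta|^2-\mu'(u_p)\,i\partial u_p\wedge\overline{\partial}u_p>0.
\]
As $G$ is constant on $(0,b]$, the invariant metric $e^{-G(U)}h$ agrees with all of these metrics on $\{U<b\}$, and with the one attached to $p$ on $\{u_p>2\pi\}$. It is therefore smooth and positive on $X$. It coincides with $g$ near $D$, so its $m$th power extends to a smooth positive metric on $M$.
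\end{remark}

\end{document}
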